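\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{statement}{\begin{quote}\centering\itshape}{\end{quote}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{{\mathbb{R}\mathrm{P}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\p}{\varphi}
\newcommand{\eps}{\varepsilon}

\title{Discrete Kœnigs nets, inscribed quadrics\\ and the Riemann function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Affolter and Fairley showed that the touching conics of an extensive discrete Kœnigs net lie on a unique inscribed quadric. We give a short proof by writing the quadric down: its Gram matrix is the Riemann function of the discrete Moutard equation. The same formula leads to short proofs of their theorems on Kœnigs $d$-grids and autoconjugate curves. These two theorems need an additional hypothesis, namely that neither the even nor the odd vertices lie in a hyperplane. We show that this hypothesis is necessary and sufficient, and we give a generic grid that violates it.
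\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In classical differential geometry, a \emph{Kœnigs net} is a parametrized surface in $\RP^n$ with homogeneous coordinates that solve a Moutard equation $\partial_1\partial_2y=qy$. Its counterpart in discrete differential geometry is a special kind of \emph{Q-net}, that is, of a quadrilateral mesh with planar faces \cite{BS09,BS08}. Bobenko and Fairley \cite{BF21} characterized (discrete) Kœnigs nets as the Q-nets whose faces carry inscribed conics that touch one another on the edges. Starting from there, Affolter and Fairley \cite{AF} obtained three main results, of which the last two discretize theorems of Tzitzéica \cite{Tzi24}. In this paper we give simpler proofs. The first result is the following.
\begin{statement}
Each instance of touching conics of an extensive Kœnigs net\\ lies on exactly one inscribed quadric.
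\end{statement}

The proof in \cite{AF}, which is the only one we know of, is an induction over the size of the net. It glues smaller quadrics by means of pencils, and it distinguishes several cases according to which conics are degenerate. We replace this by a formula. The touching conics single out representative vectors $y(u)$ that solve a discrete Moutard equation. Let $G(u,\cdot)$ be the scalar solution that equals $1$ on the row and on the column of the vertex $u$. Then the bilinear form of the inscribed quadric is
\[
\p(y(u),y(v))=G(u,v).
\]
The essential point is that $G$ is symmetric, and this is a telescoping sum around a rectangle.

The other two results concern \emph{$d$-grids}, whose rows and columns span $d$-dimensional spaces. Let us call a grid \emph{exceptional} if one of the two classes of the checkerboard coloring of its vertices lies in a hyperplane.
\begin{statement}
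The parameter spaces of a generic Kœnigs $d$-grid are tangent to a unique non-degenerate quadric, unless the grid is exceptional.
\end{statement}
\begin{statement}
The generic Kœnigs $d$-grids that are not exceptional are parametrized\\ by the generic pairs of autoconjugate curves.
\end{statement}

In \cite{AF} these results are stated without the exception, and in that form they are false. We show that an exceptional generic grid never has such a quadric, and we give an example with $d=1$. Thus we prove the two statements for exactly those generic grids for which they hold. To obtain the quadric we compute the radical of $\p$ and adjust one scaling constant. This works on the whole domain at once, and it needs neither the diagonal intersection net nor the theory of terminating Laplace sequences from \cite{AFLaplace}. For the third result we keep the two constructions of \cite{AF} and only shorten their verification.

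The paper is self-contained, but several of its ingredients are known. Moutard representatives of Kœnigs nets appear in \cite{BS09,Dol07}, and we use the equation with plus signs as in \cite{NS97}. On a single face, our normalization of the conic is that of \cite{BF21} up to signs. The function $G$ is a discrete \emph{Riemann function}, and the proof of its symmetry imitates the classical reciprocity argument, see \cite{Dar15}. The closed one-form in that proof is familiar from the discrete Lelieuvre formulas \cite{BS08} and from \cite{BCHPR}. Lifting a net to maximal dimension, and the two hyperplanes that then contain the color classes, are ideas from \cite{AFLaplace}.

\subsection*{Plan of the paper}

Sections~\ref{sec:basics} and~\ref{sec:results} contain conventions, definitions and precise statements. Section~\ref{sec:conics} translates touching conics into the Moutard equation, and Section~\ref{sec:riemann} shows that $G$ is symmetric. The three theorems are proven in Sections~\ref{sec:quadrics}, \ref{sec:grids} and~\ref{sec:curves}. In Section~\ref{sec:remarks} we answer a question from \cite{AF} on the family of all inscribed quadrics.

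\section{Geometry of $\RP^n$}\label{sec:basics}

We identify a projective subspace of $\RP^n$ with the corresponding linear subspace of $V=\R^{n+1}$, so that joins are sums. The symbol $\dim$ always denotes the \emph{linear} dimension, whereas a \emph{$k$-space} has projective dimension $k$.

A \emph{quadric} $\Q$ is the set of points $[x]$ with $\p(x,x)=0$, for a non-zero symmetric bilinear form $\p$. Two vectors are \emph{conjugate} if $\p(x,z)=0$, and the \emph{polar} $A^\perp$ consists of the vectors conjugate to all of $A$. A subspace is contained in $\Q$ if and only if $A\subset A^\perp$, and it is then called \emph{isotropic}. The points of the \emph{radical} $V^\perp$ are called \emph{singular}, and $\Q$ is \emph{non-degenerate} if there are none. We use the elementary fact that a non-empty non-degenerate conic, or a double line, determines its form up to a factor.

\section{Main results}\label{sec:results}

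The definitions in this section are those of \cite{AF}, apart from the terms in Definition~\ref{def:tangent}. The domain $\Sigma$ is either $\Z^2$ or $\Sigma_{a,b}=\{0,\dots,a\}\times\{0,\dots,b\}$ with $a,b\ge1$. The vertex $(i,j)$ lies in \emph{column} $i$ and \emph{row} $j$, and it is \emph{even} or \emph{odd} according to the parity of $i+j$. Two vertices are \emph{aligned} if they share a row or a column. The vertices aligned with $u$, including $u$, form the \emph{cross} of $u$.

\subsection{Q-nets}

\begin{definition}
A map $P\colon\Sigma\to\RP^n$ is a \emph{non-degenerate Q-net} if the four points of each face are coplanar and no three of them are collinear. If $\Sigma=\Sigma_{a,b}$ and the points of such a net span an $(a+b)$-space, the net is \emph{extensive}.
\end{definition}

The \emph{parameter spaces} $R_j$ and $C_i$ are the spans of the points in row $j$ and column $i$, respectively. The two \emph{Laplace points} of a face \cite{Dol97} are
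\begin{align*}
P_{1}(i,j)&=\big(P(i,j)+P(i,j+1)\big)\cap\big(P(i+1,j)+P(i+1,j+1)\big),\\
P_{-1}(i,j)&=\big(P(i,j)+P(i+1,j)\big)\cap\big(P(i,j+1)+P(i+1,j+1)\big).
\end{align*}
Put $P_0=P$. For $k\ge0$, the \emph{Laplace transform} $P_{k+1}=(P_k)_1$ \emph{exists} if $P_k$ exists and is a non-degenerate Q-net. The transforms $P_{-k}$ are defined in the same way, with rows and columns interchanged.

\subsection{Kœnigs nets}

\begin{definition}
A conic in the plane of a face is \emph{inscribed} if it is non-degenerate and tangent to the four edge-lines, or if it is the double line through the two Laplace points. It meets each edge-line in one \emph{touching point}. An instance of \emph{touching conics} is a choice of an inscribed conic for each face, such that adjacent faces have the same touching point on their common edge-line. A \emph{Kœnigs net} is a non-degenerate Q-net that admits touching conics.
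\end{definition}

\begin{definition}
Given touching conics, a quadric is \emph{inscribed} if it meets the plane of each face exactly in the conic of that face, and if for each row and each column it contains the span of the touching points on the edges of that row or column.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.10]{AF}}]\label{thm:quadric}
Let $P\colon\Sigma_{a,b}\to\RP^{a+b}$ be an extensive Kœnigs net. Each instance of touching conics of $P$ has exactly one inscribed quadric.
\end{theorem}

\subsection{Kœnigs grids}

\begin{definition}
Let $d\ge1$. A net $P\colon\Sigma\to\RP^{2d}$ is a \emph{$d$-grid} if all $R_j$ and $C_i$ are $d$-spaces. It is \emph{$\Sigma_{d,d}$-extensive} if its restriction to each translate of $\Sigma_{d,d}$ in $\Sigma$ is extensive. A $\Sigma_{d,d}$-extensive $d$-grid is \emph{generic} if $P_d$ and $P_{-d}$ exist and, wherever defined,
\[
P_d(i,j)\ne P_d(i+1,j),\qquad P_{-d}(i,j)\ne P_{-d}(i,j+1).
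\]
\end{definition}

For generic grids we assume $\Sigma_{d+1,d+1}\subset\Sigma$, as in \cite[Theorem 9.13]{AF}, so that neither condition is vacuous.

\begin{definition}\label{def:tangent}
A \emph{tangent quadric} of a $d$-grid is a non-degenerate quadric to which each parameter space is tangent along an isotropic $(d-1)$-space. As the polar of a $d$-space in $\RP^{2d}$ is a $(d-1)$-space, this means
\begin{equation}\label{eq:tangent}
R_j^\perp\subset R_j\quad\text{and}\quad C_i^\perp\subset C_i\qquad\text{for all }i,j.
\end{equation}
The grid is \emph{exceptional} if some hyperplane contains all its even vertices or all its odd vertices.
\end{definition}

The next theorem is \cite[Theorem 3.14]{AF}, corrected for exceptional grids.

\begin{theorem}\label{thm:grid}
Let $P\colon\Sigma\to\RP^{2d}$ be a generic Kœnigs $d$-grid. If $P$ is not exceptional, it has exactly one tangent quadric. If $P$ is exceptional, it has none.
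\end{theorem}

\subsection{Autoconjugate curves}

For a curve $\gamma\colon\Z\to\RP^{2d}$ we write $\gamma[k,l]$ for the span of $\gamma(k),\dots,\gamma(l)$, which is $0$ if $l<k$.

\begin{definition}
A curve $\gamma$ is \emph{autoconjugate} for a quadric if all spaces $\gamma[k,k+d-1]$ are isotropic. A pair of curves $\sigma,\tau$ is \emph{generic} if, for $0\le m\le 2d+1$, any $m$ consecutive points of $\tau$ together with any $2d+1-m$ consecutive points of $\sigma$ span $\RP^{2d}$.
\end{definition}

The last theorem is \cite[Theorem 3.19]{AF}, with the same correction.

\begin{theorem}\label{thm:curves}
Let $\sigma,\tau$ be a generic pair of autoconjugate curves of a non-degenerate quadric $\Q\subset\RP^{2d}$. Then $\Q$ is determined by the pair, and
\begin{equation}\label{eq:bijection}
P(i,j)=\tau[i,i+d-1]^\perp\cap\sigma[j,j+d-1]^\perp
\end{equation}
is a generic Kœnigs $d$-grid with tangent quadric $\Q$. This defines a bijection from all such pairs to the generic Kœnigs $d$-grids $\Z^2\to\RP^{2d}$ that are not exceptional.
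\end{theorem}

\section{Touching conics}\label{sec:conics}

For a scalar or vector valued function $f$ we abbreviate the values at $(i,j)$, $(i+1,j)$, $(i,j+1)$, $(i+1,j+1)$ by $f,f_1,f_2,f_{12}$. A \emph{Moutard lift} of a non-degenerate Q-net $P$ is a choice of representative vectors $y\colon\Sigma\to V$ such that
\begin{equation}\label{eq:moutard}
y+y_{12}=\mu\,(y_1+y_2)
\end{equation}
on each face, with a coefficient $\mu=\mu(i,j)\ne0$. We start with a single face.

\begin{lemma}\label{lem:face}
Suppose that representatives of the vertices of a face satisfy \eqref{eq:moutard}. Then exactly one symmetric form $\p$ on their span equals $1$ on all pairs of equal or adjacent vertices. It defines an inscribed conic, whose touching points are the differences of adjacent representatives. Every inscribed conic arises in this way.
\end{lemma}

\begin{proof}
In the basis $y,y_1,y_2$ the only free entry of $\p$ is $h=\p(y_1,y_2)$. Both conditions $\p(y_{12},y_1)=1$ and $\p(y_{12},y_2)=1$ amount to $h=2/\mu-1$. Then $\p(y_{12},y)=2\mu-1$ and $\p(y_{12},y_{12})=1$, as required. On each edge-line $\p$ has rank one and vanishes at the difference of the endpoints. The Gram determinant is $-(h-1)^2$, so the conic is non-degenerate unless $\mu=1$. For $\mu=1$ it is the double line through the Laplace points $[y_1-y]=[y_{12}-y_2]$ and $[y_2-y]=[y_{12}-y_1]$.

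For the last claim, choose a basis in which the pairs of opposite vertices are $[e_0\pm e_1]$ and $[e_0\pm e_2]$. The edge-lines have coordinates $(1,\pm1,\pm1)$, and a quadratic form that vanishes at these four vectors is diagonal. Applying this to the dual conic, we see that a non-degenerate inscribed conic has a form $\psi=\operatorname{diag}(1,p-1,q-1)$. Tangency means $pq=1$. The double line through the Laplace points is the case $p=q=1$. Now take the representatives $e_0\pm e_1$ and $p(e_0\pm e_2)$, and $\p=\psi/p$.
\end{proof}

\begin{lemma}\label{lem:lift}
Through Lemma~\ref{lem:face}, every Moutard lift defines touching conics, and every instance of touching conics comes from a Moutard lift. Given one Moutard lift, the others are obtained by rescaling the even and the odd vectors by two arbitrary non-zero constants.
\end{lemma}

\begin{proof}
The first claim is clear. Given touching conics, choose any representatives $x(u)$ and write the touching point on the edge $uv$ as $[x(u)-r(u,v)x(v)]$. By Lemma~\ref{lem:face} this is possible, and the product of $r$ around each face is $1$. Hence $r(u,v)=\rho(v)/\rho(u)$ for a function $\rho$ on $\Sigma$. On each face, $y=\rho x$ agrees with the representatives of Lemma~\ref{lem:face} up to a common factor, so it is the required lift.

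The four vectors of a face satisfy only one linear relation up to scale. Thus a rescaling of $y$ is a Moutard lift if and only if its factors agree at the ends of each diagonal. The diagonals connect all vertices of the same parity.
\end{proof}

\section{The reciprocity lemma}\label{sec:riemann}

Fix the coefficients $\mu$. A \emph{solution} is a function on $\Sigma$ that satisfies \eqref{eq:moutard}. Since the equation can be solved for each of its four terms, arbitrary values on a cross extend to exactly one solution. We define the \emph{Riemann function} $G\colon\Sigma\times\Sigma\to\R$ by letting $G(u,\cdot)$ be the solution that equals $1$ on the cross of $u$.

\begin{lemma}\label{lem:reciprocity}
For all $u,v\in\Sigma$ we have $G(u,v)=G(v,u)$.
\end{lemma}

\begin{proof}
Let $f=G(u,\cdot)$ and $g=G(v,\cdot)$. To an oriented edge from $w$ to $w'$ assign the number
\[
\pm\big(f(w)g(w')-g(w)f(w')\big),
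\]
with the plus sign along rows and the minus sign along columns. The sum around a face is
\[
(f+f_{12})(g_1+g_2)-(g+g_{12})(f_1+f_2)=0.
\]
Therefore the sum around the rectangle with opposite corners $u$ and $v$ vanishes as well. On the two sides through $u$ we have $f=1$, and on the two sides through $v$ we have $g=1$, so the sum along each side telescopes. Leaving $u$ along its row, we obtain
\[
\big(1-g(u)\big)+\big(f(v)-1\big)+\big(f(v)-1\big)+\big(1-g(u)\big)=0.
\]
Hence $f(v)=g(u)$.
\end{proof}

\begin{corollary}\label{cor:form}
Let $y$ be a solution whose values on some cross are a basis of a vector space. Then exactly one symmetric form $\p$ on this space satisfies
\begin{equation}\label{eq:one}
\p(y(u),y(v))=1\qquad\text{whenever $u$ and $v$ are aligned.}
\end{equation}
\end{corollary}

\begin{proof}
Since $\p(y(u),y(\cdot))$ is a solution, \eqref{eq:one} holds if and only if $\p(y(u),y(v))=G(u,v)$ for all $u,v$. This gives uniqueness. For existence, define $\p$ by this equation on the basis. By Lemma~\ref{lem:reciprocity}, $\p$ is symmetric and both sides are solutions in each of the two variables. So the equation extends from the cross to all $v$, and then to all $u$.
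\end{proof}

\section{Inscribed quadrics}\label{sec:quadrics}

\subsection{Existence and uniqueness}

\begin{lemma}\label{lem:inscribed}
Consider a Kœnigs net with touching conics that come from the Moutard lift $y$. A symmetric form defines an inscribed quadric if and only if a multiple of it satisfies \eqref{eq:one}.
\end{lemma}

\begin{proof}
The touching points of a row span the space of all differences $y(u)-y(v)$ in that row, and likewise for columns. If \eqref{eq:one} holds, these spaces are isotropic, and Lemma~\ref{lem:face} shows that $\p$ cuts out the given conics.

Conversely, let $\p$ define an inscribed quadric. On each face it is a non-zero multiple of the form of Lemma~\ref{lem:face}. The factor equals $\p(y(u),y(u))$ for each vertex $u$ of the face. So it is the same for all faces, and we scale it to $1$. Let $s$ be the difference of two adjacent vectors of a row. It is conjugate to these two vectors and, by isotropy, to all differences in the row. Hence it is conjugate to every $y(u)$ in the row. Thus $\p(y(u),y(v))$ keeps the value $1$ as $v$ moves from $u$ along the row. The same holds for columns.
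\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadric}]
By Lemma~\ref{lem:lift} the conics come from a Moutard lift $y$. Its $a+b+1$ values on a cross span all its other values, so by extensivity they are a basis of $\R^{a+b+1}$. Now apply Corollary~\ref{cor:form} and Lemma~\ref{lem:inscribed}.
\end{proof}

\subsection{Singular points}\label{sec:singular}

To prepare for grids, let $y\colon\Sigma\to V$ be a Moutard lift of an arbitrary Kœnigs net. Let $\hat V$ be a vector space with a basis indexed by one cross, and extend this basis to a solution $\hat y\colon\Sigma\to\hat V$. There is a linear map $\pi\colon\hat V\to V$ with $\pi\circ\hat y=y$, and Corollary~\ref{cor:form} provides a form $\hat\p$ on $\hat V$.

Composition with $\hat y$ identifies the linear forms on $\hat V$ with the scalar solutions. In particular, the values of $\hat y$ on \emph{every} cross are a basis. Whatever the coefficients $\mu$ are, we have the two solutions
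\[
\eps(i,j)=(-1)^j,\qquad\delta(i,j)=(-1)^i,
\]
which we regard as linear forms. Let $\hat R_j$ and $\hat C_i$ be the parameter spaces of $\hat y$, and set
\[
X=\bigcap_j\hat R_j,\qquad Y=\bigcap_i\hat C_i,\qquad X_0=X\cap\ker\eps,\qquad Y_0=Y\cap\ker\delta.
\]
The next lemma takes the place of \cite[Lemmas 8.6 and 8.7]{AF}.

\begin{lemma}\label{lem:radical}
\leavevmode
\begin{enumerate}
\item For $x\in X$ and $z\in Y$ we have $\hat\p(x,\cdot)=\eps(x)\,\eps$ and $\hat\p(z,\cdot)=\delta(z)\,\delta$.
\item The radical $N$ of $\hat\p$ is $X_0\oplus Y_0$.
\item If $\hat R_j/X_0$ and $\hat C_i/Y_0$ have finite dimensions, these dimensions are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v$ in row $j$, the linear forms $\hat\p(\cdot,\hat y(v))$ and $\eps(v)\,\eps$ both equal $1$ on that row. So they agree on $X\subset\hat R_j$. Together with the same argument for columns, this proves the first claim. It follows that $N\cap X=X_0$.

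Let $S_j\subset\hat R_j$ and $T_i\subset\hat C_i$ be the subspaces of codimension one spanned by the differences of the vectors in the row and in the column. By \eqref{eq:one}, the first two summands of
\[
\hat V=S_j\oplus T_i\oplus\R\,\hat y(i,j)
\]
are isotropic and conjugate to the third, which is not isotropic. Hence the two kernels of the pairing $\hat\p\colon S_j\times T_i\to\R$ are $N\cap S_j$ and $N\cap T_i$, and $N$ is their sum. The two kernels of a pairing of finite rank have the same codimension. So the second and third claims follow once we show $N\cap S_j=X_0$, and symmetrically $N\cap T_i=Y_0$.

Clearly $X_0\subset N\cap S_j=N\cap\hat R_j$. For the converse it suffices to show that each $x\in N\cap S_j$ lies in the spaces of the neighboring rows, because then $x\in N\cap X$ by iteration. By reflection we need only consider $\hat R_{j+1}$. If $\mu(i,j)=1$ for all $i$, then $\hat y_1-\hat y=\hat y_{12}-\hat y_2$ along the whole strip, so $S_j=S_{j+1}$. Otherwise choose a face $(i,j)$ with $\mu\ne1$. Using \eqref{eq:moutard} along the strip, write $x=x'+c\,\hat y(i,j)$ with $x'\in\hat R_{j+1}$. On this face
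\[
0=\hat\p(x,\hat y_{12}-\hat y_2)=c\,(2\mu-2),
\]
so $c=0$.
\end{proof}

\section{Kœnigs grids}\label{sec:grids}

\subsection{Parameter spaces}

Let $P$ be a $\Sigma_{d,d}$-extensive $d$-grid, so $V=\R^{2d+1}$. Each vertex of a face lies in the span of the other three. Therefore a row lies in the span of a neighboring row and any one of its own points. It follows that $R_j+C_i=V$. Since also any $d+1$ consecutive rows span $V$, counting dimensions gives
\begin{equation}\label{eq:dimensions}
R_j\cap C_i=P(i,j),\qquad\dim(R_j+\dots+R_{j+k})=d+1+k\quad(0\le k\le d).
\end{equation}
In particular $P(i,j)$ does not lie in $R_{j\pm1}$. Here and below, the same statements hold with rows and columns interchanged. Genericity enters through the following formula, compare \cite[Lemma 4.4]{AF}.

\begin{lemma}\label{lem:laplace}
If $P$ is generic, then for $0\le k\le d$
\begin{equation}\label{eq:laplace}
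P_k(i,j)=C_i\cap\dots\cap C_{i+k}\cap(R_j+\dots+R_{j+k}).
\end{equation}
Moreover, $\bigcap_iC_i=0$ and $\bigcap_jR_j=0$.
\end{lemma}

\begin{proof}
The case $k=0$ is in \eqref{eq:dimensions}. Assume the formula for some $k<d$. Adding the summand $R_{j+k+1}$ on the right raises the dimension by at most one. The resulting space contains the distinct points $P_k(i,j)$ and $P_k(i,j+1)$, so it is the line through them. Intersecting these lines for $i$ and $i+1$ gives the formula for $k+1$. Finally, $P_d(i,j)=C_i\cap\dots\cap C_{i+d}$, and this point changes with $i$.
\end{proof}

\begin{lemma}\label{lem:kernel}
If $P$ is a generic Kœnigs $d$-grid, then in the notation of Section~\ref{sec:singular}
\[
\ker\pi=X+Y,\qquad\text{and}\qquad\eps|_X=0\iff\delta|_Y=0.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:laplace} gives $\pi(X)=0$. Conversely, write $x\in\hat R_j\cap\ker\pi$ as $x'+c\,\hat y(i,j)$ with $x'\in\hat R_{j\pm1}$. As $P(i,j)$ does not lie in $R_{j\pm1}$, we have $c=0$. Thus $\hat R_j\cap\ker\pi=X$, and likewise $\hat C_i\cap\ker\pi=Y$. Consequently
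\[
\dim\hat R_j/X=d+1=\dim\hat C_i/Y.
\]
The spaces $\hat R_j$ and $\hat C_i$ span $\hat V$ and share the vector $\hat y(i,j)\notin\ker\pi$, so $\dim\hat V/(X+Y)\le2d+1$. Since $\pi$ is onto, $\ker\pi=X+Y$. Finally, Lemma~\ref{lem:radical}(3) shows that $X_0=X$ if and only if $Y_0=Y$.
\end{proof}

\subsection{The tangent quadric}

\begin{lemma}\label{lem:tangent}
Let $\Q$ be a tangent quadric of a $\Sigma_{d,d}$-extensive $d$-grid $P$. Then $\Q$ is an inscribed quadric for some instance of touching conics. In particular, $P$ is a Kœnigs net.
\end{lemma}

\begin{proof}
By \eqref{eq:tangent} the form $\p$ of $\Q$ has rank one on $R_j$, and $\Q\cap R_j=R_j^\perp$. No vertex lies on $\Q$, because $R_j^\perp\cap C_i^\perp=0$. So $\p$ has rank one on each edge-line, and the points of $\Q$ on the edge-lines of a row or column span an isotropic space.

It remains to see that $\Q$ meets the plane $\Pi$ of the face $(i,j)$ in an inscribed conic. This is clear if the conic is non-degenerate. If it has a singular point, then some edge-line avoids that point, so $\p$ has rank one on $\Pi$ and the conic is a double line. Its point on the edge-line in row $j$ is conjugate to $R_j+\Pi\supset R_{j+1}$, and hence lies in $R_{j+1}^\perp\subset R_{j+1}$. As $\Pi\cap R_{j+1}$ is the opposite edge-line, this point is a Laplace point. By symmetry the double line contains both Laplace points.
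\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Choose a Moutard lift $y$. By \eqref{eq:moutard}, the scalar solutions that vanish at all odd vertices are the multiples of $\eps+\delta$, and those that vanish at all even vertices are the multiples of $\eps-\delta$. A solution comes from a linear form on $V$ if and only if it vanishes on $\ker\pi$. Thus
\begin{equation}\label{eq:exceptional}
P\text{ is exceptional}\iff\eps+\delta\text{ or }\eps-\delta\text{ vanishes on }X+Y.
\end{equation}
By Lemma~\ref{lem:lift}, the other lifts arise by dividing the even and the odd vectors by constants $p,q\ne0$. We do the same to $\hat y$. Then $\pi$, $X$ and $Y$ stay the same, while $\eps$ and $\delta$ are replaced by the linear forms $\eps'$ and $\delta'$ with
\begin{equation}\label{eq:rescale}
\eps'+\delta'=p\,(\eps+\delta),\qquad\eps'-\delta'=q\,(\eps-\delta).
\end{equation}
Call a lift \emph{special} if $\eps|_X=0$ and $\delta|_Y=0$.

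\emph{Existence.} Let $P$ be non-exceptional. We first find a special lift. If $y$ is not special, then by Lemma~\ref{lem:kernel} there are $x_0\in X$ and $z_0\in Y$ with $\eps(x_0)=\delta(z_0)=1$. Lemma~\ref{lem:radical}(1) and the symmetry of $\hat\p$ give
\[
\eps(x)\,\eps(z)=\hat\p(x,z)=\delta(x)\,\delta(z)\qquad\text{for all }x\in X,\ z\in Y.
\]
Hence $\lambda:=\eps(z_0)=\delta(x_0)$ satisfies $\delta=\lambda\eps$ on $X$ and $\eps=\lambda\delta$ on $Y$. By \eqref{eq:exceptional} we have $\lambda\ne\pm1$. So we may take $p=1-\lambda$ and $q=-1-\lambda$, which gives $\eps'=\delta-\lambda\eps$ and $\delta'=\eps-\lambda\delta$. The new lift is special.

For a special lift, the radical of $\hat\p$ is $X+Y=\ker\pi$ by Lemma~\ref{lem:radical}(2). So $\hat\p$ descends to a non-degenerate form on $V$. By \eqref{eq:one} this form has rank one on $R_j$, so $\dim(R_j\cap R_j^\perp)=d=\dim R_j^\perp$. The same holds for $C_i$, which proves \eqref{eq:tangent}.

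\emph{Necessity and uniqueness.} Let $\p$ define a tangent quadric. By Lemmas~\ref{lem:tangent}, \ref{lem:lift} and~\ref{lem:inscribed} we may assume that \eqref{eq:one} holds for some Moutard lift $y$. Then $\hat\p$ is the pullback of $\p$ under $\pi$. Its radical contains $X+Y$, so $y$ is special by Lemma~\ref{lem:radical}(1).

We claim that $\eps|_Y\ne0$. Otherwise $\eps$ descends to a linear form $\p(e,\cdot)$ on $V$, with $e\ne0$. On $R_j$ it agrees with $(-1)^j\p(y(i,j),\cdot)$. So $e-(-1)^jy(i,j)\in R_j^\perp\subset R_j$, and $e$ lies in every $R_j$. This contradicts Lemma~\ref{lem:laplace}.

Thus $\delta$ vanishes on $Y$ and $\eps$ does not. By \eqref{eq:exceptional}, $P$ is not exceptional. By \eqref{eq:rescale}, $\delta'$ vanishes on $Y$ only if $p=q$. So the special lift is unique up to a factor, and by Corollary~\ref{cor:form} the same is true of $\hat\p$ and $\p$.
\end{proof}

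\subsection{An exceptional grid}\label{sec:example}

Write $\bar\jmath=j+\frac12$, and define $P=[y]\colon\Z^2\to\RP^2$ by
\[
y(i,j)=\begin{cases}
(0,1,0)/(i-\bar\jmath)&\text{if $i$ and $j$ are even,}\\
(1,0,0)/(\bar\jmath-i)&\text{if $i$ and $j$ are odd,}\\
(i,\bar\jmath,1)&\text{if $i$ is even and $j$ is odd,}\\
-(\bar\jmath,i,1)&\text{if $i$ is odd and $j$ is even.}
\end{cases}
\]
On a face $\{i,k\}\times\{j,l\}$ with $i,j$ even, the four vectors span $\R^3$ and
\[
y(i,l)+y(k,j)=(i-\bar\jmath)(\bar l-k)\,\big(y(i,j)+y(k,l)\big).
\]
Hence $P$ is non-degenerate and $y$ is a Moutard lift, so $P$ is a Kœnigs net. In affine coordinates $(\xi,\eta)$, column $i$ spans the line $\xi=i$ for even $i$ and the line $\eta=i$ for odd $i$. Row $j$ spans $\xi=\bar\jmath$ for even $j$ and $\eta=\bar\jmath$ for odd $j$. No three consecutive lines of either family are concurrent, so $P$ is a generic $1$-grid. However, infinitely many of its lines pass through one point, and they cannot all be tangent to a non-degenerate conic. Accordingly, all even vertices lie on the line at infinity.

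For this grid, the touching points proposed in \cite[Lemma 9.2]{AF} are vertices of $P$, so they do not belong to inscribed conics. The result of \cite{BF21} for $d=1$ is not affected, because it assumes that no three lines at all are concurrent.

\section{Autoconjugate curves}\label{sec:curves}

For a pair of curves $\sigma,\tau$ and $0\le k\le d$ we consider the space
\[
E_k(i,j)=\tau[i,i+d+k-1]+\sigma[j+k,j+d-1],
\]
which is spanned by $2d$ points. Equation~\eqref{eq:bijection} says $P=E_0^\perp$. As in \cite{AF}, both directions of the bijection rest on the identity $P_k=E_k^\perp$.

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
\emph{From curves to grids.} By genericity $Z_k(i,j):=E_k(i,j)^\perp$ is a point, and
\begin{quote}
$(*)$\quad it is not conjugate to the curve point directly before or after a non-empty index interval of $E_k(i,j)$.
\end{quote}
Let $k<d$. The four vertices of a face of $Z_k$ are conjugate to $2d-2$ common independent points, so they are coplanar. Among any three of them there is a vertex $A$ with a neighbor $B$ in its row and a neighbor $B'$ in its column. By $(*)$, some point of $\tau$ is conjugate to $A$ and $B'$ but not to $B$, and some point of $\sigma$ is conjugate to $A$ but not to $B'$. So $Z_k$ is a non-degenerate Q-net. Its Laplace point $(Z_k)_1(i,j)$ lies on the edge-lines in columns $i$ and $i+1$, and is therefore conjugate to $E_{k+1}(i,j)$. Hence $P_k$ exists and equals $Z_k$ for all $0\le k\le d$, and $P_d(i,j)\ne P_d(i+1,j)$ by $(*)$. The transforms $P_{-k}$ are treated symmetrically.

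The point $\sigma(j)$ is conjugate to $P(i,j-d+1),\dots,P(i,j)$ but not to $P(i,j+1)$. So any $d+1$ consecutive points of column $i$ are independent, and they span $C_i=\tau[i,i+d-1]^\perp$. Likewise, any $d+1$ consecutive points of row $j$ span $R_j=\sigma[j,j+d-1]^\perp$. These two $d$-spaces meet in a point only, so they span $V$, and $P$ is $\Sigma_{d,d}$-extensive. Thus $P$ is a generic $d$-grid. Autoconjugacy is now exactly \eqref{eq:tangent}. By Lemma~\ref{lem:tangent} and Theorem~\ref{thm:grid}, $P$ is a Kœnigs net and is not exceptional.

\emph{From grids to curves.} Let $P$ be a non-exceptional generic Kœnigs $d$-grid on $\Z^2$. If it comes from a triple $(\Q,\sigma,\tau)$, then $\Q$ must be its unique tangent quadric, and we must have
\[
\sigma(j)=(R_{j-d+1}+\dots+R_j)^\perp,\qquad\tau(i)=(C_{i-d+1}+\dots+C_i)^\perp,
\]
since the right-hand sides are points by \eqref{eq:dimensions}. So there is at most one such triple. Let us take these formulas as definitions. The space $R_{j+1}$ is conjugate to $\sigma(j+1),\dots,\sigma(j+d)$ but not to $\sigma(j)$. So any $d+1$ consecutive points of $\sigma$ are independent, and comparing dimensions with \eqref{eq:dimensions} yields
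\[
(R_j+\dots+R_{j+k})^\perp=\sigma[j+k,j+d-1]\qquad(0\le k\le d).
\]
The same holds for $\tau$ and the columns. The case $k=0$ and \eqref{eq:tangent} show that both curves are autoconjugate. Taking polars in \eqref{eq:laplace} gives $P_k^\perp=E_k$, and in particular \eqref{eq:bijection}. For $0\le k\le d$ we have $P_k(i,j)\ne P_k(i+1,j)$, so
\[
\tau[i,i+d+k]+\sigma[j+k,j+d-1]=E_k(i,j)+E_k(i+1,j)=V.
\]
Together with the symmetric statement for $P_{-k}$, this says that the pair is generic.

\emph{The pair determines the quadric.} Suppose that a generic pair is autoconjugate for two non-degenerate forms $\p$ and $\p'$, with grids $P$ and $P'$. Define a linear map $M$ by $\p'(Mx,\cdot)=\p(x,\cdot)$. Then $P'=MP$ by \eqref{eq:bijection}. Hence $\p'(M\cdot,M\cdot)=\p(\cdot,M\cdot)$ defines a tangent quadric of $P$. By the uniqueness in Theorem~\ref{thm:grid}, $M$ is a multiple of the identity.
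\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The family of inscribed quadrics}

Let $P$ be an extensive Kœnigs net and let $\p$ satisfy \eqref{eq:one}. For $t\ne0$, the form
\[
\p_t=\p+\frac{t^{-1}-1}{4}\,(\eps+\delta)\otimes(\eps+\delta)+\frac{t-1}{4}\,(\eps-\delta)\otimes(\eps-\delta)
\]
takes the value $t$ on all aligned pairs once the even vectors are multiplied by $t$. By Lemmas~\ref{lem:lift} and~\ref{lem:inscribed}, these forms give all inscribed quadrics of $P$, and no two of them are proportional.

It is asked in \cite[Section 11.1]{AF} whether this family is a dual pencil on $\Sigma_{2,2}$. On every square $\Sigma_{d,d}$ this is true of the non-degenerate members, if there are any. Indeed, by \eqref{eq:one} and Lemma~\ref{lem:tangent} they are exactly the tangent quadrics. Condition~\eqref{eq:tangent} says that the dual form vanishes on the annihilator of each parameter space, which is a linear condition. So their duals are the non-degenerate members of a linear system. This open subset of the system is parametrized injectively by a rational function of $t$, so the system is a pencil.

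\subsection{Exceptional grids}

The lines of the grid in Section~\ref{sec:example} belong to a degenerate dual conic, which consists of two pencils of lines. We have not studied which exceptional generic grids occur for $d\ge2$, and we leave the following question open.
\begin{statement}
Can exceptional generic Kœnigs $d$-grids be described by degenerate dual quadrics?
\end{statement}

\end{document}
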